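# Refuting Finite Axiomatizations of Parameter-Free Bounded Induction with Self-Reference and Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether the parameter-free induction schemes of bounded arithmetic, $\hat\Sigma^b_i$-(P)IND$^-$ and $\hat\Pi^b_i$-(P)IND$^-$, are finitely axiomatizable. For every $i\ge1$ we show that none of the four is, unless the $i$-th level of the exponential hierarchy is closed under complement on infinitely many input lengths. For $i=1$, finite axiomatizability implies $\mathrm{coNEXP}\subseteq\text{io-}\mathrm{NEXP}$. For the relativized schemes the negative answer is unconditional. The main step is an unboundedness theorem: under the same assumption, no consistent recursively enumerable $\forall\hat\Sigma^b_i$ theory proves even the weakest of the four schemes. We also show that this theorem fails if the $i$-th level of the linear exponential hierarchy is closed under complement. Iterating the theorem shows that each additional induction axiom, and each additional nested use of an induction rule over a suitable finite theory, increases proof power.

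## 1 Introduction

A basic question about an induction scheme is whether finitely many of its instances do the work of all the others. The answer depends on whether the induction formula may have free variables, or *parameters*, besides the induction variable. With parameters, one universal formula can often simulate the whole scheme. Without them, a formula cannot be told which instance to simulate. For strong fragments of arithmetic the difference is well understood: for $n\ge1$, the theory $I\Sigma_n$ is finitely axiomatizable, while the parameter-free theories $I\Sigma_n^-$ and $I\Pi_n^-$ are not [2, 10].

In this paper we consider the same question for bounded arithmetic [4], where induction formulas define predicates of the polynomial hierarchy. Jeřábek [7] made a systematic study of the four parameter-free schemes at each level and of the corresponding inference rules. Whether these schemes are finitely axiomatizable remained open. An unconditional negative answer would separate $T^i_2$ from the base theory, which is itself open. We therefore seek the two usual kinds of answer in this area: one under a complexity assumption, and one for the language with an uninterpreted predicate.

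The standard way to prove such results is to turn a proof of an induction axiom into an algorithm whose input is the parameter [12]. Here there is no parameter. The algorithm has only one problem instance to solve, and it may have the answer built in.

We overcome this by making the induction formula depend on its own proof. The formula waits for a proof of its induction axiom, and then poses a counting problem that is much larger than the algorithm extracted from that proof. Repeating the construction yields one algorithm that succeeds on infinitely many input lengths. This contradicts the following assumption, an almost-everywhere form of the separation of the $i$-th level of the exponential hierarchy from its dual:
$$(\mathrm H_i)\qquad \Pi_i^{\mathrm{EXP}}\not\subseteq\text{io-}\Sigma_i^{\mathrm{EXP}}.$$

For every $i\geq1$, we obtain the following results.

- Under $(\mathrm H_i)$, no consistent recursively enumerable (r.e.) $\forall\hat\Sigma^b_i$ theory proves $\hat\Pi^b_i$-PIND$^-$. Consequently, none of the four parameter-free schemes is finitely axiomatizable (Theorem 4.2 and Corollary 4.3).
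- The first of these statements needs an assumption about exponential time: it is false if $\Sigma_i^{\mathrm E}=\Pi_i^{\mathrm E}$ (Theorem 4.4).
- Under $(\mathrm H_i)$, proof power grows strictly with the number of induction axioms used. Over suitable finite theories, it also grows strictly with the nesting depth of induction rules (Theorems 5.3 and 5.4).
- With no assumption, none of the four relativized schemes is finitely axiomatizable (Theorem 6.1).

Section 2 explains the ideas informally and Section 3 fixes notation. Section 4 proves the unboundedness theorem, Section 5 derives the hierarchies, and Section 6 treats the relativized schemes. Section 7 compares the results with earlier work. The proof of one lemma is deferred to Appendix A.

## 2 Overview

We describe the case $i=1$. Write $|x|$ for the binary length of $x$.

### 2.1 Reading a Count off an Induction Axiom

Polynomial induction for a formula $\varphi$ says that if $\varphi$ holds at $0$ and fails somewhere, then it has a *break*: a number $y$ such that $\varphi(\lfloor y/2\rfloor)$ holds and $\varphi(y)$ fails.

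Let $L$ be an NP language, let $B$ be a set of at most $n$ strings, and consider the coNP property
$$\varphi(x)\iff |x|+|B\cap L|<2n.$$
Every break has length exactly $2n-|B\cap L|$, so a break reveals $|B\cap L|$. Once this number is known, non-membership has short certificates. To show that $z\in B$ is outside $L$, we exhibit that many other elements of $B\cap L$ together with their witnesses.

A proof of the induction axiom in a true $\forall\hat\Sigma^b_1$ theory gives finitely many nondeterministic procedures, one of which finds a break and never errs. If $B$ is a parameter, the same procedures work for all $B$, and this has strong consequences. If $B$ is written into $\varphi$, the procedures may depend on $B$, and we learn nothing.

### 2.2 Using Self-Reference to Replace the Parameter

We choose $B$ after the procedures are fixed. To each machine $e$ we associate a parameter-free formula $\varphi_e$. If $e$ never halts, then $\varphi_e$ is true everywhere. If $e$ halts after $\ell$ steps, then $\varphi_e$ poses the counting problem for a set $B$ determined by $e$ and $\ell$. Since $B$ has a short description, we take $L$ from NEXP and let $B$ consist of all strings of $\ell$ different lengths.

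By the recursion theorem, we may let $e$ search for a proof of the induction axiom for $\varphi_e$ and print the procedures extracted from it. Then $\ell$ bounds their number, their size and the degree of their running time. We do not know which procedure is the correct one, so we use a different one on each length. On one of these lengths we decide the complement of $L$ in nondeterministic exponential time. There are infinitely many such $e$, and hence infinitely many such lengths.

### 2.3 Counting Induction Steps

The argument gives an induction axiom whose failure is consistent with a given theory $U$. Every bounded universal statement provable from this failure is true, since a false one would be refutable. We may therefore add to $U$ the conclusions of all inductions whose premises follow from the failure. The result is again a true r.e. theory, so another induction axiom can fail over it. Repeating this step gives a sequence of failures, each of which needs its own use of induction to rule out.

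## 3 Preliminaries

We follow the setting of [7] and fix $i\ge1$. The language has symbols for the uniform $\mathrm{TC}^0$ functions. All theories extend the base theory $\mathit{BTC}^0$, and provability, equivalence and finite axiomatizability are understood over it. A sentence is *true* if it holds in $\mathbb N$.

A $\hat\Sigma^b_i$ formula consists of $i$ alternating, possibly empty, blocks of bounded quantifiers, the first existential, followed by a sharply bounded formula. The class $\hat\Pi^b_i$ is dual. Up to equivalence, each block is one quantifier and the matrix is quantifier-free. A $\forall\hat\Sigma^b_i$ *theory* is one axiomatized by universal closures of $\hat\Sigma^b_i$ formulas. We use three standard facts [4, 7].

- **(F1)** $\mathit{BTC}^0$ is a true, r.e., universal theory that proves all true bounded sentences. Its function symbols effectively denote polynomial-time functions.
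- **(F2)** The $\hat\Sigma^b_i$ formulas define exactly the $\Sigma^p_i$ relations. A defining formula can be computed from a clocked machine.
- **(F3)** Up to equivalence, $\hat\Sigma^b_i$ is closed under $\wedge$, $\vee$ and bounded existential quantification. The $\forall\hat\Sigma^b_i$ sentences are closed under $\wedge$ and $\vee$, and include the universal closures of $\hat\Pi^b_i$ and $\hat\Pi^b_{i+1}$ formulas.

By (F1), a false universal closure of a bounded formula is refutable. In particular, every consistent $\forall\hat\Sigma^b_i$ theory is true.

An *induction pair* for a formula $\varphi(x,\bar a)\in\hat\Sigma^b_i\cup\hat\Pi^b_i$ is a pair of sentences $(P,C)$. The conclusion $C$ is $\forall\bar a\,\forall x\,\varphi(x,\bar a)$. The premise $P$ is the universal closure of one of
$$\begin{aligned}
&\varphi(0,\bar a)\wedge\forall x\,\bigl(\varphi(x,\bar a)\to\varphi(x+1,\bar a)\bigr)&&\text{(IND)},\\
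&\varphi(0,\bar a)\wedge\forall x\,\bigl(\varphi(\lfloor x/2\rfloor,\bar a)\to\varphi(x,\bar a)\bigr)&&\text{(PIND)}.
\end{aligned}$$
Note that $C$ logically implies $P$, and that $C$ is true whenever $P$ is true.

For $\Gamma\in\{\hat\Sigma^b_i,\hat\Pi^b_i\}$, the *scheme* $\Gamma$-(P)IND$^-$ consists of the implications $P\to C$ for formulas $\varphi\in\Gamma$ with no parameters $\bar a$. We write $\mathrm{PIND}(\varphi)$ for the PIND implication. The *rule* $\Gamma$-(P)IND$^R$ infers $C$ from $P$. For a theory $T$ and a rule $R$, let $[T,R]_0=T$, and let $[T,R]_{j+1}$ extend $[T,R]_j$ by the conclusions of all instances whose premises are provable in $[T,R]_j$.

We thus have four schemes and four rules. By [7, Theorem 3.5], each of the schemes proves $\hat\Pi^b_i$-PIND$^-$, and $[T,\hat\Pi^b_i\text{-PIND}^R]_1\subseteq[T,R]_1$ for each of the rules $R$ and every $T$.

A $\Sigma_i$-*machine* is a nondeterministic machine with an oracle for a fixed $\Sigma^p_{i-1}$-complete set. Each computation path either rejects or produces an output. The classes $\Sigma_i^{\mathrm{EXP}}$ and $\Sigma_i^{\mathrm E}$ consist of the languages accepted by such machines in time $2^{m^{O(1)}}$ and $2^{O(m)}$, respectively, on inputs of length $m$. Their complements form $\Pi_i^{\mathrm{EXP}}$ and $\Pi_i^{\mathrm E}$. A language is in io-$\Sigma_i^{\mathrm{EXP}}$ if there is a $\Sigma_i^{\mathrm{EXP}}$ language that, for infinitely many $m$, agrees with it on all strings of length $m$.

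## 4 Unboundedness of Parameter-Free Induction

### 4.1 From Proofs to Machines

Recall that $y$ is a *break* of $\varphi$ if $\varphi(\lfloor y/2\rfloor)$ is true and $\varphi(y)$ is false. The following lemma converts a proof of an induction axiom into a machine that finds breaks.

**Lemma 4.1.** *Let $F$ be a finite set of $\forall\hat\Sigma^b_i$ sentences and let $\varphi(x)$ be a $\hat\Pi^b_i$ formula such that $F\vdash\mathrm{PIND}(\varphi)$. From $F$ and $\varphi$ one can compute numbers $k,d\ge1$ and a $\Sigma_i$-machine $M$ that runs in time $(|x|+2)^d$ on inputs $(r,x)$ with $r<k$. If $F$ and $\varphi(0)$ are true and $\varphi(x)$ is false, then:*

1. *$M(0,x)$ has an output;*
2. *for the largest $r<k$ such that $M(r,x)$ has an output, every output of $M(r,x)$ is a break of $\varphi$.*

The proof, given in Appendix A, uses the witnessing theorem of Krajíček, Pudlák and Takeuti [12].

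### 4.2 The Self-Referential Instance

**Theorem 4.2 (Unboundedness).** *If a consistent r.e. $\forall\hat\Sigma^b_i$ theory proves $\hat\Pi^b_i$-PIND$^-$, then $\Pi_i^{\mathrm{EXP}}\subseteq\text{io-}\Sigma_i^{\mathrm{EXP}}$.*

*Proof.* Let $U$ be such a theory, and note that $U$ is true. Let $L$ be accepted by a $\Sigma_i$-machine in time $2^{(m+2)^c}$, where $c\geq1$. We show that the complement of $L$ is in io-$\Sigma_i^{\mathrm{EXP}}$.

*The formulas.* Let $\langle\cdot,\cdot,\cdot\rangle$ be the iterated Cantor pairing function. It is a bijection, is polynomially bounded and monotone, and is at least as large as each argument. For $e,\ell\in\mathbb N$, put
$$B(e,\ell)=\bigcup_{r<\ell}\{0,1\}^{\langle e,\ell,r\rangle},\qquad n(e,\ell)=2^{(\langle e,\ell,\ell\rangle+2)^c}.$$
We omit the arguments when they are clear. We have $\ell\le n$ and $|B|\le n$, and the machine for $L$ runs for at most $n$ steps on each string in $B$.

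Fix a standard enumeration of deterministic Turing machines. Let $N(e,x)$ be the conjunction of the following conditions:

- on empty input, machine $e$ halts after exactly $\ell$ steps, for some $\ell\le|x|$;
- $n(e,\ell)\le|x|$;
- $|x|+|B(e,\ell)\cap L|\ge2n(e,\ell)$.

The first two conditions can be checked in polynomial time. When they hold, the third is a $\Sigma^p_i$ condition: guess sufficiently many distinct elements of $B$ and an accepting computation for each. So $N$ is a $\Sigma^p_i$ relation. By (F2), one $\hat\Pi^b_i$ formula defines its complement. Substituting the numeral for $e$ into this formula gives a parameter-free formula $\varphi_e(x)$, computable from $e$.

Suppose that machine $e$ halts after $\ell$ steps. Since $2n-|B\cap L|\ge n\ge\ell$, the third condition implies the first two. Hence
$$\varphi_e(x)\text{ is true}\iff |x|<2n-|B\cap L|.\tag{1}$$
In particular, $\varphi_e(0)$ is true, $\varphi_e(2^{2n}-1)$ is false, and every break of $\varphi_e$ has length $2n-|B\cap L|$.

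*The fixed points.* Define a computable function $f$ as follows. On input $e$, search for a finite set $F$ of $\forall\hat\Sigma^b_i$ consequences of $U$ with $F\vdash\mathrm{PIND}(\varphi_e)$. Apply Lemma 4.1 and return a string encoding $(M,1^k,1^d)$, with $k$ and $d$ in unary. By assumption, the search always succeeds.

By Kleene's recursion theorem [15], there are infinitely many $e$ such that machine $e$ halts on empty input with output $f(e)$. Call these indices *good*. For a good $e$, the halting time $\ell$ is at least the length of the output, so $k,d\le\ell$.

*The algorithm.* We define one $\Sigma_i$-machine $Z$. On an input $z$ of length $m=\langle e,\ell,r\rangle$, it proceeds as follows.

1. Run machine $e$ for $\ell$ steps. Reject unless it halts at exactly step $\ell$ with an output of the form $(M,1^k,1^d)$, where $r<k$.
2. Simulate one path of $M(r,2^{2n}-1)$ for at most $(2n+2)^d$ steps. Reject unless the path outputs some $y$ with $|y|\le2n$.
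3. Guess $2n-|y|$ distinct elements of $B\setminus\{z\}$ and a computation of the machine for $L$ on each. Accept if all these computations accept.

If step 1 succeeds, then $e$, $\ell$, $d$ and the length of the code of $M$ are at most $m$. Thus $n$ and $(2n+2)^d$ are at most $2^{p(m)}$ for a polynomial $p$ that depends only on $c$. Hence $Z$ accepts a language in $\Sigma_i^{\mathrm{EXP}}$.

*Correctness.* Let $e$ be good, with halting time $\ell$ and output $(M,1^k,1^d)$. The set $F$ is true, so by (1), Lemma 4.1 applies to $\varphi_e$ and $x=2^{2n}-1$. Let $r<k\le\ell$ be the largest number such that $M(r,x)$ has an output, and let $m=\langle e,\ell,r\rangle$.

Every string $z$ of length $m$ belongs to $B$. On such an input, some path passes step 2, and every path that does has $2n-|y|=|B\cap L|$. Step 3 can then succeed exactly when $B\setminus\{z\}$ contains $|B\cap L|$ elements of $L$, that is, when $z\notin L$. So $Z$ accepts precisely the complement of $L$ at length $m$. Distinct good indices give distinct lengths, so there are infinitely many such $m$. ∎

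**Corollary 4.3.** *Assume $(\mathrm H_i)$. Then none of the schemes $\hat\Sigma^b_i$-IND$^-$, $\hat\Sigma^b_i$-PIND$^-$, $\hat\Pi^b_i$-IND$^-$ and $\hat\Pi^b_i$-PIND$^-$ is finitely axiomatizable. This remains so over every consistent r.e. $\forall\hat\Sigma^b_i$ theory $U$.*

*Proof.* Otherwise, by compactness, $U$ and finitely many instances of the scheme prove the whole scheme, and hence prove $\hat\Pi^b_i$-PIND$^-$. Consider one of these instances, $P\to C$. If $P$ is false, it is refutable and the instance is provable. If $P$ is true, the instance follows from the true $\forall\hat\Sigma^b_i$ sentence $C$. Adding these finitely many sentences $C$ to $U$ contradicts Theorem 4.2. ∎

Theorem 4.2 restricts the quantifier complexity of $U$ but not its strength. For example, under $(\mathrm H_i)$ the scheme $\hat\Pi^b_i$-PIND$^-$ does not follow from the $\forall\hat\Sigma^b_i$ consequences of Peano arithmetic. In particular, it is provable neither in $T^{i-1}_2$ nor by any number of applications of the four induction rules over $\mathit{BTC}^0$.

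### 4.3 The Need for an Exponential-Time Assumption

Theorem 4.2 has a partial converse.

**Theorem 4.4.** *If $\Sigma_i^{\mathrm E}=\Pi_i^{\mathrm E}$, then some consistent r.e. $\forall\hat\Sigma^b_i$ theory proves $\hat\Pi^b_i$-PIND$^-$.*

*Proof.* Let $K$ be the set of triples $(e,n,t)$, written in binary, such that the $e$-th $\Sigma_i$-machine has no accepting path of length at most $t$ on input $1^n$. Then $K\in\Pi_i^{\mathrm E}$, so we may fix a machine witnessing $K\in\Sigma_i^{\mathrm E}$.

Given $\varphi(x)\in\hat\Pi^b_i$, we can compute $e$ and a polynomial $p$ such that $(e,n,p(n))\in K$ if and only if $\varphi$ holds for all numbers of length at most $n$. This triple has length $O(\log n)$. By (F2), we can therefore compute a $\hat\Sigma^b_i$ formula $\chi(z)$ expressing that $\varphi$ holds for all numbers of length at most $|z|$. Consider the sentences
$$\forall z\,\bigl(\chi(z)\to\varphi(z)\bigr),\qquad
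\forall x\,\Bigl(\varphi(x)\vee\neg\varphi(0)\vee\exists y\le x\,\bigl(\neg\varphi(y)\wedge\chi(\lfloor y/2\rfloor)\bigr)\Bigr).$$
Both are true; for the second, take $y$ to be the least counterexample to $\varphi$. Both are $\forall\hat\Sigma^b_i$ up to equivalence, and together they imply $\mathrm{PIND}(\varphi)$. These sentences, for all $\varphi$, axiomatize the required theory. ∎

## 5 Proofs with Several Induction Steps

Throughout this section we assume $(\mathrm H_i)$ and fix a consistent r.e. $\forall\hat\Sigma^b_i$ theory $U$. Both hierarchy theorems come from one sequence of unprovable axioms.

**Definition 5.1.** Let $U_1=U$. Given a consistent r.e. $\forall\hat\Sigma^b_i$ theory $U_j$, use Theorem 4.2 to choose an instance $P_j\to C_j$ of $\hat\Pi^b_i$-PIND$^-$ that $U_j$ does not prove. Let
$$S_j=U_j+P_j+\neg C_j.$$
Let $U_{j+1}$ extend $U_j$ by all sentences $D_1\vee\dots\vee D_q$ such that $q\geq1$, each $(Q_t,D_t)$ is an induction pair, and $S_j\vdash Q_1\vee\dots\vee Q_q$.

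The next lemma shows that the construction can be continued for all $j$.

**Lemma 5.2.** *$S_j$ is consistent, and $U_{j+1}$ is a true r.e. $\forall\hat\Sigma^b_i$ theory that proves $C_j$.*

*Proof.* Consistency of $S_j$ holds by the choice of the instance. Since $S_j$ is r.e., so is $U_{j+1}$, and its axioms have the required form by (F3). It contains $C_j$ because $S_j\vdash P_j$.

The theory $U_j$ is consistent and hence true. Suppose that $S_j\vdash Q_1\vee\dots\vee Q_q$. If all $Q_t$ were false, they would all be refutable and $S_j$ would be inconsistent. So some $Q_t$ is true, and then $D_t$ is true. Hence the new axioms are true as well. ∎

### 5.1 The Number of Induction Axioms

**Theorem 5.3.** *For every $n$, the conjunction $\bigwedge_{j=1}^{n+1}(P_j\to C_j)$ is not provable from $U$ together with any $n$ instances of the four parameter-free schemes.*

*Proof.* Suppose it follows from $U$ and the instances $Q_t\to D_t$, for $t=1,\dots,n$. By descending induction on $j=n+2,\dots,1$, we find sets $X_j\subseteq\{1,\dots,n\}$ of size $n+2-j$ such that
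$$S_j+\{\neg D_t:t\in X_j\}\text{ is consistent}.$$
For $j=1$ the size is $n+1$, which is a contradiction.

Start with $X_{n+2}=\emptyset$, and suppose $X_{j+1}$ has been found. The theory $S_j+\{\neg Q_t:t\in X_{j+1}\}$ is consistent. For empty $X_{j+1}$ this is Lemma 5.2. Otherwise, its inconsistency would put $\bigvee_{t\in X_{j+1}}D_t$ into $U_{j+1}\subseteq S_{j+1}$, contrary to the induction hypothesis.

Take a model of this theory. It satisfies $U$ and falsifies $P_j\to C_j$, so it satisfies $Q_s\wedge\neg D_s$ for some $s$. Necessarily $s\notin X_{j+1}$. Since $D_t$ implies $Q_t$, the model also satisfies $\neg D_t$ for all $t\in X_{j+1}$. So $X_j=X_{j+1}\cup\{s\}$ is as required. ∎

### 5.2 The Nesting Depth of Induction Rules

**Theorem 5.4.** *For every $n$ there is a true finitely axiomatized theory $T$ such that $[T,R]_n\ne[T,R]_{n+1}$ for each of the four induction rules $R$.*

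*Proof.* Let $T$ have the axioms
$$C_1\wedge\dots\wedge C_{l-1}\to P_l\qquad(l=1,\dots,n+1).$$
By Lemma 5.2, all $C_l$, and hence all $P_l$, are true. So $T$ is true. Successive applications of $\hat\Pi^b_i$-PIND$^R$ derive $C_1,\dots,C_{n+1}$. Therefore $[T,R]_{n+1}\vdash C_{n+1}$.

Every $S_j$ proves $T$. Indeed, for $l<j$ it proves $C_l$ and hence $P_l$. For $l=j$ it contains $P_l$. For $l>j$ it refutes the antecedent of the $l$-th axiom.

We show by induction on $j$ that
$$[T,R]_j\subseteq T+U_{j+1}\subseteq S_{j+1}.$$
The second inclusion holds for all $j$, and the first is immediate for $j=0$. If $[T,R]_j$ proves the premise of an instance of $R$, then so does $S_{j+1}$. The conclusion of that instance thus belongs to $U_{j+2}$, which completes the induction.

Finally, $S_{n+1}$ is consistent and contains $\neg C_{n+1}$. Hence $[T,R]_n\nvdash C_{n+1}$. ∎

## 6 The Relativized Schemes

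We now add an uninterpreted unary predicate $\alpha$ and work over $\mathit{BTC}^0(\alpha)$. The standard models are $(\mathbb N,X)$ for $X\subseteq\mathbb N$, and we identify $X$ with its characteristic sequence. Facts (F2) and (F3) hold uniformly in $X$. The proof of Lemma 4.1 also applies unchanged. It gives one $k$ and one machine $M$, whose guarantee holds relative to every $X$ that satisfies the hypotheses.

In this setting the oracle can supply the missing parameter, and no assumption is needed. We use two published results.

- There is an oracle relative to which the polynomial hierarchy is infinite [6, 16].
- If the Boolean hierarchy over NP collapses, then the polynomial hierarchy collapses [9]. The proof holds relative to every oracle. The hypothesis is equivalent to the existence of an $h$ such that every Boolean combination of NP sets is a Boolean combination of $h$ NP sets.

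**Theorem 6.1.** *For every $i\ge1$, none of the schemes $\hat\Sigma^b_i(\alpha)$-(P)IND$^-$ and $\hat\Pi^b_i(\alpha)$-(P)IND$^-$ is finitely axiomatizable.*

*Proof.* Otherwise, finitely many instances of one of the schemes prove $\hat\Pi^b_i(\alpha)$-PIND$^-$.

*Replacing the instances.* We construct a finite binary string $\sigma$ and a finite set $F$ of sentences, both initially empty. Treat the instances one at a time. Let $P\to C$ be the current one, with induction formula $\psi$.

If $P$ holds for every $X$ extending $\sigma$, then so does $C$, and we add $C$ to $F$. Otherwise, $P$ fails for some such $X$. The failure is witnessed by $\neg\psi(0)$, or by $\psi(a)\wedge\neg\psi(b)$ for numerals $a,b$ forming an induction step. This bounded sentence depends on only finitely many bits of $X$. Extend $\sigma$ along $X$ to include those bits, and add the sentence to $F$.

At the end, $F$ is equivalent to a finite set of $\forall\hat\Sigma^b_i(\alpha)$ sentences. It holds for every $X$ extending $\sigma$, and it implies all the given instances.

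*Supplying the parameter.* Let $A$ be an oracle relative to which the polynomial hierarchy is infinite. Fix a clocked machine accepting a $\Sigma_i^{p,A}$-complete language $L^A$. Encode lists of strings $\bar a=(a_1,\dots,a_q)$ by an efficient prefix-free code whose length $n=n(\bar a)$ is at least $\max(q,1)$. Let $c(\bar a)$ be the number of indices $j$ with $a_j\in L^A$.

Let $X(\bar a)$ consist of $\sigma$ followed by two interleaved tracks. The first track is $A$. The second is the code of $\bar a$ followed by zeros.

Consider the following property of $x$ and $X$. The first $|x|$ bits of the second track begin with the code of a list $\bar a$, and $|x|+c(\bar a)\ge2n(\bar a)$, where $c$ is evaluated with the first track as oracle. This is a $\Sigma^p_i$ property uniformly in $X$. Its negation is therefore defined by a parameter-free $\hat\Pi^b_i(\alpha)$ formula $\varphi(x)$. Relative to $X(\bar a)$,
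$$\varphi(x)\text{ is true}\iff |x|<2n-c(\bar a).$$

*The collapse.* Since $F\vdash\mathrm{PIND}(\varphi)$, Lemma 4.1 gives $k$ and $M$. For $r<k$, let $E_r$ be the set of lists $\bar a$ such that $M(r,2^{2n}-1)$ has an output relative to $X(\bar a)$. Let $O_r$ be the set of lists for which it has an output of odd length. These $2k$ sets are in $\Sigma_i^{p,A}$, because $X(\bar a)$ is polynomial-time computable from $\bar a$ and $A$.

Every break has length $2n-c(\bar a)$. By Lemma 4.1,
$$c(\bar a)\text{ is odd}\iff \bar a\in\bigcup_{r<k}\Bigl(O_r\setminus\bigcup_{r<s<k}E_s\Bigr).\tag{2}$$

Every Boolean function is an exclusive-or of conjunctions of variables, and $\Sigma_i^{p,A}$ is closed under intersection. So every Boolean combination of $\Sigma_i^{p,A}$ sets is a symmetric difference of finitely many such sets. By completeness of $L^A$, it many-one reduces to $\{\bar a:c(\bar a)\text{ is odd}\}$. By (2), it is then a Boolean combination of $2k$ sets in $\Sigma_i^{p,A}$.

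Finally, $\Sigma_i^{p,A}=\mathrm{NP}^{A'}$, where $A'=A$ if $i=1$, and $A'$ is $\Sigma_{i-1}^{p,A}$-complete otherwise. Hence the polynomial hierarchy collapses relative to $A'$, and therefore relative to $A$. This contradicts the choice of $A$. ∎

## 7 Related Work and Concluding Remarks

Parameter-free induction for strong fragments of arithmetic was studied by Kaye, Paris and Dimitracopoulos [10]. Beklemishev [1, 2] related these schemes and the corresponding rules to reflection principles, and analyzed hierarchies by the number of instances. In that setting, non-finite axiomatizability can be derived from the unboundedness theorems of Kreisel and Lévy [13]. Theorem 4.2 and the results of Section 5 are analogs for bounded arithmetic. Bounded arithmetic is too weak to prove the first-order reflection principles used in those arguments, and in our proof a counting problem takes their place.

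For Buss's theories, parameter-free schemes and rules were considered by Bloch [3] and by Cordón-Franco, Fernández-Margarit and Lara-Martín [5]. The closest work is Jeřábek's [7], whose definitions and reductions we use. It proves conservation theorems, as well as conditional and relativized separations between particular systems. We claim no priority for the separations of particular systems that follow from Theorem 4.2. What we add is a bound against all consistent r.e. $\forall\hat\Sigma^b_i$ theories at once, which is what finite axiomatizability requires. Jeřábek also shows that nested induction rules collapse to unnested ones over base theories of restricted syntactic form [7, Theorem 3.7 and Section 5]. Theorem 5.4 shows, under $(\mathrm H_i)$, that some restriction on the base theory is necessary.

The use of witnessing to derive a complexity collapse from a collapse of theories is due to Krajíček, Pudlák and Takeuti [12]. Ježil and Tsintsilidas [8] recently refined this method to separate further theories, whose axioms have parameters. Certifying non-membership from an exact count is the classical census technique, used for example by Mahaney [14]. Theorem 4.4 resembles the result of Krajíček and Pudlák [11] that $\mathrm{NE}=\mathrm{coNE}$ yields an optimal proof system. The new ingredient here is the use of the recursion theorem to fix the counting problem after the witnessing algorithm.

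Our unrelativized results depend on $(\mathrm H_i)$, which implies $\Sigma^p_i\neq\Pi^p_i$ but is not known to follow from it. Theorems 4.2 and 4.4 place the unboundedness statement between $(\mathrm H_i)$ and $\Sigma_i^{\mathrm E}\ne\Pi_i^{\mathrm E}$. We do not know whether the latter, weaker assumption suffices.

## A Proofs

### Proof of Lemma 4.1

We use the following form of the theorem of [12]. Let $W$ be a universal theory, let $\rho$ be quantifier-free, and suppose that $W\vdash\forall\bar x\,\exists\bar y\,\forall w\,\rho(\bar x,\bar y,w)$. Then there are $k\geq1$ and tuples of terms $\bar t_j(\bar x,w_0,\dots,w_{j-1})$, for $j<k$, such that $W\vdash\bigvee_{j<k}\rho(\bar x,\bar t_j,w_j)$. If $W$ is r.e., the terms can be found by proof search.

*A universal theory.* Write $\neg\varphi(x)$ as $\exists u\,\nu(x,u)$, and the conjunction of $F$ as $\forall\bar a\,\exists b\,\theta(\bar a,b)$. Here $\nu$ and $\theta$ are $\hat\Pi^b_{i-1}$ formulas that imply $u\le t(x)$ and $b\le s(\bar a)$, respectively, for terms $t$ and $s$.

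Eliminate the quantifiers of $\nu$ and $\theta$ from the inside out, treating $\forall$ as $\neg\exists\neg$. For a subformula $\exists z\le p\;\eta(z,\bar v)$ with $\eta$ quantifier-free, add a function symbol $h$ and the axiom
$$z\le p\wedge\eta(z,\bar v)\ \to\ h(\bar v)\le p\wedge\eta(h(\bar v),\bar v).$$
Replace the subformula by the right-hand side. In $\mathbb N$, interpret $h$ as the least witness, or as $0$ if there is none. By binary search, each such $h$ is computable in polynomial time with a $\Sigma^p_{i-1}$ oracle.

Add one more function symbol $g$. Let $W$ consist of $\mathit{BTC}^0$, the axioms for the symbols $h$, and the universal closures of $\theta(\bar a,g(\bar a))$ and $\neg\nu(0,u)$. This is an r.e. universal theory that proves $F$ and $\varphi(0)$. Since $F\vdash\mathrm{PIND}(\varphi)$,
$$W\vdash\forall x,u\;\exists y,v\;\forall w\;\Bigl(\nu(x,u)\to\nu(y,v)\wedge\neg\nu(\lfloor y/2\rfloor,w)\Bigr).$$
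We can thus compute $k$ and terms $y_j,v_j$ in the variables $x,u,w_0,\dots,w_{j-1}$ such that
$$W\vdash\nu(x,u)\to\bigvee_{j<k}\delta_j,\qquad\text{where }\ \delta_j=\nu(y_j,v_j)\wedge\neg\nu(\lfloor y_j/2\rfloor,w_j).\tag{3}$$

*The machine.* On input $(r,x)$, the machine $M$ guesses $u\le t(x)$ and checks $\nu(x,u)$. For $j=0,\dots,r-1$, it evaluates $y_j$ and $v_j$, guesses $w_j\le t(\lfloor y_j/2\rfloor)$, and checks that $\delta_j$ is false. It then evaluates and outputs $y_r$. A path rejects when a check fails.

The machine keeps a table of the values of $g$ used so far. When it needs a new value $g(\bar a)$, it guesses $b\le s(\bar a)$, checks $\theta(\bar a,b)$, and records $b$. The terms are fixed, all functions have polynomial growth in length, and all checks can be made with a $\Sigma^p_{i-1}$ oracle. So $M$ is a polynomial-time $\Sigma_i$-machine, and an exponent $d$ can be computed from the terms and formulas.

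*Correctness.* Assume that $F$ and $\varphi(0)$ are true and $\varphi(x)$ is false. Call a total function $g$ *admissible* if $\theta(\bar a,g(\bar a))$ holds for all $\bar a$. Each admissible $g$ expands $\mathbb N$ to a model of $W$. Since $F$ is true, admissible functions exist, and every table built by $M$ extends to one. Conversely, $M$ can guess the values of any admissible function. Since $\nu(x,u)$ holds for some $u$, it follows that $M(0,x)$ has an output.

Let $r<k$ be largest such that $M(r,x)$ has an output, and let $y$ be any of its outputs. Fix the values $u,w_0,\dots,w_{r-1}$ on a path producing $y$, and an admissible $g$ extending the table of that path. Then $\nu(x,u)$ is true, $\delta_0,\dots,\delta_{r-1}$ are false, and $y_r=y$.

Suppose that $y$ is not a break. We can then choose $w_r\le t(\lfloor y/2\rfloor)$ so that $\delta_r$ is false. If $\varphi(y)$ is true, then $\nu(y,v_r)$ is false and $w_r=0$ works. Otherwise $\varphi(\lfloor y/2\rfloor)$ is false, and we take $w_r$ with $\nu(\lfloor y/2\rfloor,w_r)$.

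If $r=k-1$, this contradicts (3). If $r<k-1$, the same choices give an output of $M(r+1,x)$, contradicting the maximality of $r$. Hence $y$ is a break. ∎
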